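\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\Cset{\mathbb{C}}
\def\Rset{\mathbb{R}}
\def\Kset{\mathbb{K}}
\def\Lset{\mathbb{L}}
\def\Fset{\mathbb{F}}
\def\M{\mathcal{M}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\sll{\mathfrak{sl}}
\def\hh{\mathfrak{h}}
\def\ga{\mathfrak{g}}
\def\id{\mathrm{id}}
\def\d{\mathrm{d}}
\def\Im{\mathrm{Im}\,}
\def\Re{\mathrm{Re}\,}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\begin{document}

\title[Galois groups of the Zakharov-Shabat systems]
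{Differential Galois groups of the Zakharov-Shabat systems
 and their scattering matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when a Zakharov-Shabat system of any dimension is solvable by
quadrature, assuming only that its potential is analytic and absolutely
integrable on the real line. The scattering matrix determines an algebraic
group over the field of rational functions of the spectral parameter. For
all but countably many values of the parameter this group is contained in
the differential Galois group. Under a mild condition on spectral
singularities the two groups coincide, once finitely many primitives are
adjoined to the base field. As a consequence the system is solvable by
quadrature either for all values of the parameter or for at most countably
many. When the free system has distinct exponents, the first case occurs
exactly when the scattering matrix is triangular up to a permutation. Under
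Hermitian symmetry it occurs exactly when the potential is reflectionless.
These results extend a theorem of Yagasaki on two-dimensional systems with
special behavior at infinity, and correct it for potentials without symmetry.
\end{abstract}

\maketitle

\section{Introduction}

The first step in solving a soliton equation by the \emph{inverse scattering
transform} (IST) is to solve a linear system of ordinary differential
equations containing a spectral parameter \cite{AKNS74,APT04,BC84}.
Differential Galois theory \cite{PS03} tells us whether this step can be
carried out by quadrature. If it can, the linear system is called
\emph{integrable}. In this paper we treat the $n$-dimensional
\emph{Zakharov-Shabat (ZS) systems}
\begin{equation}
v_x=(ikJ+Q(x))v,\quad v\in\Cset^n,\quad k\in\Cset,
\label{eqn:ZS}
\end{equation}
where
\[
J=\diag(\mu_1\id_{d_1},\ldots,\mu_s\id_{d_s}),\quad \mu_1<\cdots<\mu_s,
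\]
is real and the diagonal blocks of the \emph{potential} $Q(x)$ are zero.
They include the spectral problems of the vector and matrix nonlinear
Schr\"odinger (NLS) equations and of the $N$-wave equations. The case
\begin{equation}
J=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
Q(x)=\begin{pmatrix}0&q(x)\\r(x)&0\end{pmatrix}
\label{eqn:ZS2}
\end{equation}
belongs to the NLS, modified Korteweg-de\,Vries (KdV) and sine-Gordon
equations. We also treat the spectral problem of the KdV equation,
\begin{equation}
w_{xx}+(k^2+q(x))w=0.
\label{eqn:S}
\end{equation}

Yagasaki \cite{Y23} studied \eqref{eqn:ZS2} and \eqref{eqn:S} under his
condition~(A), which requires the potentials to be holomorphic functions of
$e^{\mp\lambda_\pm x}$ near $x=\pm\infty$. His main result states that
integrability for all $k\neq0$ is equivalent to the absence of reflection.
The necessity is derived from the monodromy around the regular singular
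points $x=\pm\infty$. In \cite{Y25a,Y25b} he allowed meromorphic potentials
that are absolutely integrable outside a bounded interval. There the
necessity is derived from Stokes matrices. It is proved when the potentials
are analytic at $x=\infty$ and, for \eqref{eqn:ZS2}, satisfy $r=\pm q$ or
$r=\pm q^\ast$. Both methods need a singular point of classical type at
infinity, and neither applies to $e^{-x^2}$ or to $\sech x+\sech\sqrt2x$.

Our assumption says nothing about the nature of the points $x=\pm\infty$.
Let $\Gamma=\{\xi+ih(\xi)\mid\xi\in\Rset\}$, where $h$ is a smooth real
function with compact support.
\begin{enumerate}
\item[\bf(B)]
The potential is holomorphic in a neighborhood of $\Gamma$ and absolutely
integrable along $\Gamma$.
\end{enumerate}
The main case is $\Gamma=\Rset$. Other curves serve to avoid real poles:
every potential admitted in \cite{Y25a,Y25b} satisfies (B) for some $\Gamma$.

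We attach to the scattering matrix of \eqref{eqn:ZS} an algebraic group $H$
over $\Cset(k)$ and prove the following.
\begin{itemize}
\item
For all but countably many $k$ the differential Galois group contains $H_k$
(Theorem~\ref{thm:lower}). This gives the necessity statements of
\cite{Y25a,Y25b} over the field generated by the potential, without
analyticity at infinity.
\item
If $\Gamma=\Rset$ and the spectral singularities have finite order, the two
groups are equal after finitely many primitives are adjoined
(Theorem~\ref{thm:equal}). This is an analogue of the density theorems of
Schlesinger and Ramis \cite{PS03}.
\item
If $\Gamma=\Rset$, we obtain a necessary and sufficient condition for
integrability with no further hypothesis (Theorem~\ref{thm:int}).
\end{itemize}
At this level of generality, integrability and absence of reflection are
different properties. For \eqref{eqn:ZS2} it is enough that \emph{one} of the
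two reflection coefficients vanishes, so the necessity in \cite{Y23} needs a
symmetry between $q$ and $r$ even under (A). For \eqref{eqn:S} there are
reflectionless potentials satisfying (B) for which the equation is not
integrable. See Examples~\ref{ex:one} and \ref{ex:inf}.

Solvability for a generic spectral parameter has a long algebraic history.
For \eqref{eqn:S} it goes back to Drach \cite{D19}; see also
\cite{AMW11,Br10,MRZ17}. Braverman, Etingof and Gaitsgory \cite{BEG97} showed
that the generic Galois group of a scalar quantum integrable system is
reductive, and that it is commutative exactly when the system is
algebraically integrable. Our result on \eqref{eqn:S} is close to theirs, but
for ZS systems the group need not be reductive. Previato, Rueda and Zurro
\cite{PRZ22} applied Picard-Vessiot theory to commuting matrix operators, and
Feng and Wibmer \cite{FW22} studied the specialization of Galois groups in
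families with rational coefficients. These works do not compute the group
from scattering data. The idea of comparing the contributions of the two
ends through the scattering matrix is taken from \cite{Y23}, and the
solutions in Section~4 are those of Beals and Coifman \cite{BC84}. The new
point is that the algebraic relations among solutions depend rationally on
$k$, and that this dependence survives the limits $x\to\pm\infty$.

The paper is organized as follows. Section~2 contains the statements and four
examples. Sections~3 and 4 collect what we need from differential Galois
theory and scattering theory. The lower bounds for the Galois group are proved
in Section~5, and the upper bounds and the integrability criteria in
Section~6. Equation~\eqref{eqn:S} is treated in Appendix~A.

\section{Main Results}

We assume (B) throughout. Let $\M$ be the field of functions meromorphic in
some neighborhood of $\Gamma$. A \emph{base field} is a differential subfield
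$\Kset\subset\M$ containing $\Cset$ and the entries of $Q$. The smallest one
is denoted by $\Cset\langle Q\rangle$. We say that $\Kset$ is \emph{countably
generated} if it is generated over $\Cset$ by a countable set. This is true of
$\Cset\langle Q\rangle$, and remains true after countably many functions are
adjoined. We write $G_k(\Kset)$ for the differential Galois group of
\eqref{eqn:ZS} over $\Kset$.

For $k\in\Rset$ the \emph{Jost matrices} $\Psi_\pm(x;k)$ are the fundamental
matrices with $\Psi_\pm(x;k)e^{-ikJx}\to\id_n$ as $x\to\pm\infty$. The
\emph{scattering matrix} $S(k)$ and the matrix $J_S(k)$ are defined by
\[
\Psi_-(x;k)=\Psi_+(x;k)S(k),\quad J_S(k)=S(k)^{-1}JS(k).
\]
We call $Q$ \emph{reflectionless} if $J_S(k)\equiv J$, that is, if $S(k)$ is
block diagonal. For \eqref{eqn:ZS2} we write, as in \cite{Y23},
\begin{equation}
S=\begin{pmatrix}a&\bar b\\b&\bar a\end{pmatrix},\quad\text{so that}\quad
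J_S=\begin{pmatrix}-a\bar a-b\bar b&-2\bar a\bar b\\
2ab&a\bar a+b\bar b\end{pmatrix}.
\label{eqn:JS}
\end{equation}
The bar is only a label. A star denotes the conjugate transpose.

An algebraic subgroup $H\subset\GL_n$ defined over $\Cset(k)$ specializes to a
group $H_k\subset\GL(n,\Cset)$ for all but finitely many $k\in\Cset$; see
Section~3.2.

\begin{dfn}
\label{dfn:H}
The \emph{scattering group} $H$ is the smallest algebraic subgroup of $\GL_n$
defined over $\Cset(k)$ such that, for all but finitely many $k\in\Rset$,
\[
e^{tJ},\ e^{tJ_S(k)}\in H_k\quad\text{for all $t\in\Cset$}.
\]
Its Lie algebra is denoted by $\hh$.
\end{dfn}

The group exists because the stated property is preserved by finite
intersections and the Zariski topology is Noetherian.

\begin{thm}
\label{thm:lower}
Let $\Kset$ be countably generated. For all but countably many $k\in\Cset$,
the group $G_k(\Kset)$ contains a conjugate of $H_k$.
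\end{thm}

Some restriction on $\Kset$ is necessary, since all solutions have entries in
$\M$. A countable exceptional set cannot be avoided either, since we may
adjoin to $\Kset$ the solutions for any countable set of $k$. The fields used
in \cite{Y23,Y25a,Y25b} are larger, but their elements do not oscillate at
infinity. For such fields there is a statement at each single $k$.

\begin{thm}
\label{thm:point}
Suppose that every element of $\Kset$ has limits in $\Cset\cup\{\infty\}$ as
$x\to+\infty$ and as $x\to-\infty$. Then for every $k\in\Rset\setminus\{0\}$
the group $G_k(\Kset)$, represented with respect to $\Psi_-$, contains $e^{tJ}$
and $e^{tJ_S(k)}$ for all $t\in\Cset$.
\end{thm}

For \eqref{eqn:ZS2} it follows from \eqref{eqn:JS} that, over such a field,
$G_k(\Kset)=\SL(2,\Cset)$ whenever $a\bar ab\bar b\neq0$ at $k$. Theorems
\ref{thm:lower} and \ref{thm:point} are proved in Section~5.

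Now let $\Gamma=\Rset$. For $j=1,\ldots,s-1$, let $\Delta_j^+(k)$ be the upper
left minor of $S(k)$ of size $n_j=d_1+\cdots+d_j$, and let $\Delta_j^-(k)$ be
the lower right minor of size $n-n_j$. The function $\Delta_j^\pm$ extends
holomorphically to $\Cset_\pm=\{\pm\Im k>0\}$. Its real zeros are called
\emph{spectral singularities}. Consider the following condition.
\begin{enumerate}
\item[\bf(R)]
For each $j$, each sign and each $k_0\in\Rset$ there are $c,N>0$ such that
$|\Delta_j^\pm(k)|\ge c|k-k_0|^N$ for all $k\in\Cset_\pm\cup\Rset$ near $k_0$.
\end{enumerate}
It holds if there are no spectral singularities. It also holds if $Q$ decays
exponentially (Proposition~\ref{prop:m}), and in particular under
condition~(A).

\begin{thm}
\label{thm:equal}
Suppose that $\Gamma=\Rset$ and that {\rm(R)} holds. There is a base field
$\Kset_1$, obtained from $\Cset\langle Q\rangle$ by finitely many integral
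extensions, with the following property. For every countably generated
$\Kset\supset\Kset_1$, the group $G_k(\Kset)$ is conjugate to $H_k$ for all but
countably many $k\in\Cset$.
\end{thm}

The next theorem does not require (R).

\begin{thm}
\label{thm:int}
Suppose that $\Gamma=\Rset$ and that $\Kset$ is countably generated. The
following are equivalent:
\begin{enumerate}
\item[(i)]
System \eqref{eqn:ZS} is integrable over $\Kset$ for uncountably many
$k\in\Cset$.
\item[(ii)]
System \eqref{eqn:ZS} is integrable over $\Kset$ for every $k\in\Cset$.
\item[(iii)]
There is $R\in\GL(n,\Cset(k))$ such that $R(k)^{-1}JR(k)$ and
$R(k)^{-1}J_S(k)R(k)$ are upper triangular for all but finitely many
$k\in\Rset$.
\end{enumerate}
\end{thm}

In the cases that occur in applications, condition (iii) takes a simple form.

\begin{cor}
\label{cor:red}
Let $\Gamma=\Rset$.
\begin{enumerate}
\item[(i)]
If the eigenvalues of $J$ are simple, the conditions of Theorem~$\ref{thm:int}$
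hold if and only if a permutation of the coordinates, independent of $k$, makes
$S(k)$ upper triangular for all $k\in\Rset$.
\item[(ii)]
If $Q^\ast=-BQB$ on $\Rset$ for some
$B=\diag(\pm\id_{d_1},\ldots,\pm\id_{d_s})$, they hold if and only if $Q$ is
reflectionless.
\item[(iii)]
Every reflectionless $Q$ is a rational function of $x$ and finitely many
exponentials $e^{\lambda x}$, $\lambda\in\Cset$.
\end{enumerate}
\end{cor}

\begin{cor}
\label{cor:2}
Consider \eqref{eqn:ZS2} with $\Gamma=\Rset$ over a countably generated field
$\Kset$. For all but countably many $k\in\Cset$, the group $G_k(\Kset)$ is
conjugate to
\begin{enumerate}
\item[(i)] the diagonal subgroup of $\SL(2,\Cset)$, if $b\equiv\bar b\equiv0$;
\item[(ii)] the upper triangular subgroup, if exactly one of $b,\bar b$
vanishes identically;
\item[(iii)] $\SL(2,\Cset)$, if $b\not\equiv0$ and $\bar b\not\equiv0$.
\end{enumerate}
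Part {\rm(iii)} holds for every $\Gamma$.
\end{cor}

Theorems~\ref{thm:equal} and \ref{thm:int} and the two corollaries are proved
in Section~6.

For \eqref{eqn:S} and real $k\neq0$, let $\phi\sim e^{-ikx}$ as $x\to-\infty$
and $\psi\sim e^{ikx}$ as $x\to+\infty$ be the Jost solutions, and write
$\phi(x;k)=a(k)\psi(x;-k)+b(k)\psi(x;k)$.

\begin{thm}
\label{thm:S}
Consider \eqref{eqn:S} over a countably generated field.
\begin{enumerate}
\item[(i)]
If $b\not\equiv0$, the Galois group is $\SL(2,\Cset)$ for all but countably
many $k$.
\item[(ii)]
If $\Gamma=\Rset$, $b\equiv0$ and $xq\in L^1(\Rset)$, the equation is
integrable for every $k$.
\item[(iii)]
Let $\Gamma=\Rset$, $b\equiv0$, and let $q$ be real. If $-\d^2/\d x^2-q$ has
finitely many negative eigenvalues, the equation is integrable for every $k$.
Otherwise it is integrable for at most countably many $k$.
\end{enumerate}
\end{thm}

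\begin{rmk}
We do not prove the upper bounds on the Galois group for general $\Gamma$.
They apply to a potential with real poles if $Q(x+i\varepsilon)$ satisfies
their hypotheses for some real $\varepsilon$. For example,
Theorem~\ref{thm:int} applies in this way to all rational potentials that are
$O(x^{-2})$ at infinity.
\end{rmk}

We end this section with examples.

\begin{ex}
Let $q=\alpha e^{-x^2}$, $\alpha\neq0$, and $r=\mp q^\ast$ in \eqref{eqn:ZS2}.
A quotient of exponential polynomials has order at most one, so the potential
is not reflectionless by Corollary~\ref{cor:red}(iii). Since
$\bar b=\mp b^\ast$, the Galois group is $\SL(2,\Cset)$ for all but countably
many $k$.
\end{ex}

\begin{ex}
\label{ex:one}
If $r=0$ and $q=\sech x$, system \eqref{eqn:ZS2} is triangular, while
$\bar b(k)=\int q\,e^{2ikx}\d x\neq0$. For an example with $qr\neq0$ take
\[
q=-\alpha\sech^{2-\alpha}x,\quad r=\sech^\alpha x,\quad 0<\alpha<2.
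\]
Substitution shows that
\[
v=e^{-ikx}\begin{pmatrix}2k-i\alpha\tanh x\\ i\sech^\alpha x\end{pmatrix}
\]
is a solution. Hence the system is integrable for every $k$, and $b\equiv0$,
$a=1/\bar a=(2k-i\alpha)/(2k+i\alpha)$.

Suppose that also $\bar b\equiv0$, and let $e_2=(0,1)^{\mathrm T}$. On the real
$k$-axis we then have
\[
(2k+i\alpha)e^{-ikx}\Psi_+e_2=(2k-i\alpha)e^{-ikx}\Psi_-e_2.
\]
The two sides extend to $\Cset_+$ and $\Cset_-$ with linear growth, so they
equal a polynomial $(u_1(x),2k+u_2(x))^{\mathrm T}$. The differential equation
gives $u_1=-iq$, $u_2=-iq_x/q$ and $(\log q)_{xx}=qr$, whence $\alpha=1$. Thus
for $\alpha\neq1$ we are in case~(ii) of Corollary~\ref{cor:2}.

For rational $\alpha$ condition~(A) holds. So the necessity theorem of
\cite{Y23} (Theorem~2.3 of the arXiv version) is not valid for arbitrary pairs
$q,r$. Its proof yields $b\equiv0$ or $\bar b\equiv0$, which is the correct
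conclusion. The theorem is unaffected when $r=\pm q$ or $r=\pm q^\ast$.
\end{ex}

\begin{ex}
\label{ex:inf}
For every summable sequence of distinct numbers $\kappa_j>0$, Gesztesy,
Karwowski and Zhao \cite{GKZ92} constructed real reflectionless potentials
$q\in L^1(\Rset)$ with the eigenvalues $-\kappa_j^2$. They are limits of
multi-soliton potentials with a common lower bound on the spectrum, and are
therefore holomorphic in a strip \cite{M91,HMM20}. By Theorem~\ref{thm:S}(iii),
equation \eqref{eqn:S} with such a potential is integrable for at most
countably many $k$. Hence the finiteness of the set of zeros of $a(k)$, which
the proof of sufficiency in \cite{Y25b} uses, has to be a hypothesis there.
\end{ex}

\begin{ex}
The vector NLS equation corresponds to
\[
J=\diag(-1,\id_m),\quad Q=\begin{pmatrix}0&q\\\mp q^\ast&0\end{pmatrix},
\]
where $q$ is a row vector. Let $\Gamma=\Rset$ and let $(a,\beta)$ be the first
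row of $S$. Let $d$ be the dimension of the span of
$\beta_1,\ldots,\beta_m$ over $\Cset(k)$. We claim that
\[
\hh=\Cset(k)J+\sll_{d+1}.
\]
Indeed, $S^{-1}=BS^\ast B$ with $B=\diag(1,\pm\id_m)$, so
$J_S=\id_n-2(a,\pm\beta)^\ast(a,\beta)$. Let $U$ be the smallest space of row
vectors over $\Cset(k)$ whose specializations contain $\beta(k)$. It has
dimension $d$. Let $U^\ast$ be the space of column vectors obtained by
transposing and conjugating the coefficients. The algebra $\hh$ is stable under
$\ad J$, and $a$ vanishes on no interval. Hence the off-diagonal blocks of
$\hh$ contain $U$ and $U^\ast$. The pairing between these spaces is positive
definite for real $k$, so they generate $\sll_{d+1}$, acting on
$\Cset(k)e_1\oplus U^\ast$ and killing the annihilator of $U$. This algebra
contains $J_S-J$, which proves the claim.

If $q=\varepsilon q_0$, then $\beta/\varepsilon$ is analytic in
$\varepsilon\in\Rset$ and equals the Fourier transform
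$\int q_0e^{2ikx}\d x$ at $\varepsilon=0$. If the components of this transform
are independent over $\Cset(k)$, then $d=m$ for all but countably many
$\varepsilon$. In contrast, at a fixed $k$ the matrices $J$ and $J_S(k)$
generate a Lie algebra whose derived algebra lies in a copy of $\sll_2$. So the
closure over $\Cset(k)$ in Definition~\ref{dfn:H} is essential.
\end{ex}

\section{Differential Galois Theory}

We refer to \cite{PS03} for Picard-Vessiot theory and to \cite{B91} for
algebraic groups.

\subsection{Picard-Vessiot extensions}

Let $\Xi$ be a fundamental matrix of $v_x=A(x)v$, where $A$ has entries in
$\Kset$ and is holomorphic near $\Gamma$. The field $\Lset=\Kset(\Xi)\subset\M$
is a Picard-Vessiot extension of $\Kset$. Each differential
$\Kset$-automorphism of $\Lset$ maps $\Xi$ to $\Xi g$ with
$g\in\GL(n,\Cset)$, and these matrices form the differential Galois group $G$.
An extension $\Kset(f)$ is \emph{integral} if $f_x\in\Kset$ and
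\emph{exponential} if $f_x/f\in\Kset$. A finite tower of integral, exponential
and algebraic extensions with no new constants is \emph{Liouvillian}. The
following conditions are equivalent \cite[Theorem~1.43]{PS03}, and define
integrability:
\begin{itemize}
\item the identity component of $G$ is solvable;
\item $\Lset$ is Liouvillian over $\Kset$;
\item $\Lset$ is contained in a Liouvillian extension of $\Kset$.
\end{itemize}

Let $\rho:\GL(n,\Cset)\to\GL(V)$ be a rational representation and $\d\rho$ its
differential. We write $[u]$ for the line through $u\neq0$ and $\Stab[u]$ for
its stabilizer. We use the same letter $\rho$ for the exterior powers of a
representation. If the line $\rho(\Xi)[u]$, $u\in V$, is spanned by a vector
with entries in $\Kset$, then $G\subset\Stab[u]$. The next lemma is a standard
converse, in the form that we need.

Let $\mathcal P_d$ be the space of polynomials of degree at most $d$ in the
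entries of an $n\times n$ matrix $X$, with $(\rho(g)P)(X)=P(g^{-1}X)$. Let
\[
I_d=\{P\in\Kset\otimes\mathcal P_d\mid P(x,\Xi(x))\equiv0\}.
\]

\begin{lem}
\label{lem:rel}
Let $P_1,\ldots,P_m$ be a $\Kset$-basis of $I_d$ and let
$p=P_1\wedge\cdots\wedge P_m$. The line $[u]=\rho(\Xi(x))^{-1}[p(x)]$ does not
depend on $x$. If $d$ is large enough, then $\Stab[u]\subset G$.
\end{lem}

\begin{proof}
Differentiating $P(x,\Xi(x))=0$, we see that $I_d$ is stable under
$P\mapsto P_x-\d\rho(A)P$. Hence $p_x-\d\rho(A)p=cp$ for some $c\in\Kset$, and
$(\rho(\Xi)^{-1}p)_x=c\rho(\Xi)^{-1}p$. This proves the first assertion.

The line $[u]$ represents the span of the polynomials
$X\mapsto P_j(x,\Xi(x)X)$, all of which vanish at $X=\id_n$. If
$g\in\Stab[u]$, they therefore vanish at $X=g$. For large $d$ the $P_j$
generate the ideal of all relations satisfied by $\Xi$. Then $\Xi\mapsto\Xi g$
defines a differential endomorphism of the Noetherian ring
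$\Kset[\Xi,(\det\Xi)^{-1}]$. It is surjective, hence bijective, and so
$g\in G$.
\end{proof}

\subsection{Algebraic groups over $\Cset(k)$}

Let $H\subset\GL_n$ be an algebraic group defined over $\Cset(k)$. Substituting
a number for $k$ in its equations gives the group $H_k$. Outside finite sets of
$k$, this operation is independent of the equations and preserves inclusions
and intersections. We use three further facts.
\begin{enumerate}
\item[(F1)]
There are a rational representation $V$ of $\GL(n,\Cset)$ and a polynomial
$w\in V[k]$ without zeros such that $H_k=\Stab[w(k)]$ for all but finitely many
$k$. This is Chevalley's theorem \cite[Section~5.1]{B91}. In its proof $V$ is
an exterior power of a space of regular functions, which can be taken to be
defined over $\Cset$.
\item[(F2)]
For all but finitely many $k$, the Lie algebra of $H_k$ is the specialization
of that of $H$. Indeed, by (F1) it is given by the linear equations
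$w\wedge\d\rho(X)w=0$.
\item[(F3)]
Let $w_1,w_2\in V[k]$ be nonzero. If $[w_1(k)]$ and $[w_2(k)]$ lie in one
$\GL(n,\Cset)$-orbit for infinitely many $k$, then they do for all but finitely
many $k\in\Cset$. Indeed, the set of such $k$ is constructible.
\end{enumerate}
In any rational representation $\d\rho(J)$ is diagonalizable with real
eigenvalues, which we call \emph{weights}. We write $V_\mu$ for the eigenspace
of weight $\mu$.

\section{Scattering Matrices and Analytic Solutions}

For real $k$, the matrix $e^{-ikJx}\Psi_-(x;k)$ is the sum of the Neumann series
of
\begin{equation}
Z(x)=\id_n+\int_{-\infty}^xe^{-ikJt}Q(t)e^{ikJt}Z(t)\,\d t,
\label{eqn:N}
\end{equation}
where the integral is taken along $\Gamma$, and $S(k)=Z(+\infty)$. In
particular $S$ is continuous, and $\det S=1$ because $\tr Q=0$.

The solutions in the next proposition are due to Beals and Coifman \cite{BC84}.
Since $J$ may have multiple eigenvalues, we include a proof. It uses the wedge
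product method of \cite{BDT88}.

\begin{prop}
\label{prop:m}
Let $\Gamma=\Rset$.
\begin{enumerate}
\item[(i)]
$S(k)$ and, for fixed $x$, $\Psi_-(x;k)e^{-ikJx}$ tend to $\id_n$ as
$k\to\pm\infty$.
\item[(ii)]
$\Delta_j^\pm$ extends continuously to $\Cset_\pm\cup\Rset$, is holomorphic in
$\Cset_\pm$, and tends to $1$ as $|k|\to\infty$. If $Q$ decays exponentially,
then {\rm(R)} holds.
\item[(iii)]
There are matrices $m^\pm(x;k)$ such that $(\prod_j\Delta_j^\pm)m^\pm$ is
bounded on $\Rset\times(\Cset_\pm\cup\Rset)$, continuous in $k$ and holomorphic
in $k\in\Cset_\pm$. For real $k$ with $\prod_j\Delta_j^\pm(k)\neq0$,
\begin{equation}
m^\pm(x;k)=\Psi_-(x;k)N^\pm(k)e^{-ikJx}.
\label{eqn:m}
\end{equation}
Here $N^+$ is block upper triangular with identity diagonal blocks and $SN^+$
is block lower triangular. The same holds for $N^-$ with upper and lower
interchanged.
\end{enumerate}
\end{prop}

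\begin{proof}
The diagonal blocks of $Q$ vanish. So in each term of the Neumann series of
\eqref{eqn:N} the innermost integral tends to zero by the Riemann-Lebesgue
lemma. Dominated convergence gives (i).

Let $V$ be an exterior power of $\Cset^n$ and let $u\in V$ have the lowest weight
$\sigma$. Then $f=e^{-ik\sigma x}\rho(\Psi_-)u$ solves
\[
f(x)=u+\int_{-\infty}^xe^{ik(\d\rho(J)-\sigma)(x-t)}\d\rho(Q(t))f(t)\,\d t.
\]
The exponential is bounded for $\Im k\ge0$. Hence $f$ extends to a bounded
continuous function of $k\in\Cset_+\cup\Rset$, holomorphic in $\Cset_+$. The
same is true of $e^{-ik\tau x}\rho(\Psi_+)u$ if $u$ has the highest weight
$\tau$.

Fix $0\le j\le s-1$ and put $p=n_j$, with $n_0=0$ and $\Delta_0^+=1$. Let
$e_1,\ldots,e_n$ be the standard basis, and let $l$ be an index in the block
$j+1$. The vectors $e_1\wedge\cdots\wedge e_p$ and
$e_l\wedge e_1\wedge\cdots\wedge e_p$ have lowest weights, and
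$e_{p+1}\wedge\cdots\wedge e_n$ has highest weight. Let $f_0$, $f_l$ and $g$ be
the corresponding functions.

Identifying $\Lambda^n\Cset^n$ with $\Cset$, we have $f_0\wedge g=\Delta_j^+$
for real $k$. So $\Delta_j^+$ has a bounded holomorphic extension. It is the
Poisson integral of its boundary values, and tends to $1$ by (i). If $Q$ decays
exponentially, the series for $S$ converges in a strip around the real axis,
and the real zeros of $\Delta_j^+$ have finite order. This proves (ii) for the
upper sign.

Define an $\SL(n,\Cset)$-equivariant bilinear map
$\Lambda^{p+1}\Cset^n\times\Lambda^{n-p}\Cset^n\to\Cset^n$ by
\[
\langle u_0\wedge\cdots\wedge u_p,\omega\rangle
=\sum_{\nu=0}^p(-1)^\nu
(u_0\wedge\cdots\wedge\widehat{u_\nu}\wedge\cdots\wedge u_p\wedge\omega)\,u_\nu.
\]
Let the $l$th column of $m^+$ be $\langle f_l,g\rangle/\Delta_j^+$. For real $k$,
\[
\langle f_l,g\rangle=e^{-ik\mu_{j+1}x}\Psi_+
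\langle Se_l\wedge Se_1\wedge\cdots\wedge Se_p,\
e_{p+1}\wedge\cdots\wedge e_n\rangle.
\]
The last vector has the form $S(\Delta_j^+e_l+\sum_{\nu\le p}c_\nu e_\nu)$. Its
first $p$ components vanish, being determinants with two equal rows. This gives
\eqref{eqn:m} and the form of $N^+$ and $SN^+$.

For the lower sign, replace $(J,k)$ by $(-J,-k)$ and reverse the order of the
blocks.
\end{proof}

\begin{lem}
\label{lem:a}
For \eqref{eqn:ZS2} and any $\Gamma$, neither $a$ nor $\bar a$ vanishes on an
interval.
\end{lem}

\begin{proof}
The components of $f=e^{ikx}\Psi_-e_1$ satisfy
\[
f_1(x)=1+\int_{-\infty}^xqf_2\,\d t,\quad
f_2(x)=\int_{-\infty}^xe^{2ik(x-t)}rf_1\,\d t
\]
along $\Gamma$, and $a=f_1(+\infty)$. The exponential is bounded, locally
uniformly in $k\in\Cset_+\cup\Rset$. So $a$ is holomorphic in $\Cset_+$ and
continuous up to $\Rset$. For $k=i\eta$, $\eta>0$, the exponential has modulus
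$e^{-2\eta\Re(x-t)}\le1$, and dominated convergence gives $a(i\eta)\to1$ as
$\eta\to\infty$. By the reflection principle $a$ cannot vanish on an interval.
The proof for $\bar a$ is the same.
\end{proof}

\section{Proofs of Theorems~\ref{thm:lower} and \ref{thm:point}}

In view of Appendix~A, we allow in this section the coefficient matrix
\begin{equation}
A(x;k)=ikJ+Q(x)+k^{-1}Q_1(x),\quad k\neq0,
\label{eqn:A}
\end{equation}
where $Q$ and $Q_1$ satisfy (B), have entries in $\Kset$, and may have nonzero
diagonal blocks. The Jost matrices, $S$ and $H$ are defined as before, using
real $k\neq0$. Fix $x_0\in\Gamma$ and let $Y(x;k)$ be the fundamental matrix
with $Y(x_0;k)=\id_n$.

We first show that, outside a countable set, the relations among the entries of
$Y$ come from relations that are polynomial in $k$.

\begin{lem}
\label{lem:spread}
Let $\Kset$ be countably generated. There are a countable set
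$\Sigma\subset\Cset$ containing $0$ and, for each $d$, an integer $m$ and a
vector $p_d\in\Kset[k]\otimes\Lambda^m\mathcal P_d$ with the following
properties:
\begin{enumerate}
\item[(i)]
For every $\kappa\neq0$ we have $p_d(\,\cdot\,;\kappa)\not\equiv0$, and the line
$\rho(Y(x;\kappa))^{-1}[p_d(x;\kappa)]$ does not depend on $x$.
\item[(ii)]
For $\kappa\notin\Sigma$, the vector $p_d(\,\cdot\,;\kappa)$ is the wedge
product of a basis of the space $I_d$ belonging to $\Xi=Y(\,\cdot\,;\kappa)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal R_d$ be the set of $P\in\Kset[k]\otimes\mathcal P_d$ such that
$P(x,k,Y(x;k))\equiv0$ for all $k\neq0$. It is a free $\Kset[k]$-module of
finite rank. Choose a basis $P_1,\ldots,P_m$ and put
$p_d=P_1\wedge\cdots\wedge P_m$.

If $(k-\kappa)P\in\mathcal R_d$, then $P\in\mathcal R_d$ by continuity.
Consequently the $P_j$ remain linearly independent over $\Kset$ at $k=\kappa$.
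Moreover, $\mathcal R_d$ is stable under $P\mapsto k(P_x-\d\rho(A)P)$. So (i)
follows as in Lemma~\ref{lem:rel}.

Let $f_1,f_2,\ldots$ generate $\Kset$ over $\Cset$ and include the entries of
$Q$ and $Q_1$. Let $\Fset\subset\Cset$ be the countable field generated by $i$,
the $\mu_j$, and all Laurent coefficients of the $f_j$ at $x_0$. The Taylor
coefficients of $Y$ at $x_0$ lie in $\Fset[k,k^{-1}]$. Let $\Sigma$ be the
algebraic closure of $\Fset$ in $\Cset$.

Take $\kappa\notin\Sigma$ and a relation $P\in I_d$ of $Y(\,\cdot\,;\kappa)$.
After multiplying $P$ by a nonzero element of $\Kset$, we can write
\[
P=\sum_\nu c_\nu\tilde P_\nu|_{k=\kappa},\quad
\tilde P_\nu\in\Fset[k,f_1,f_2,\ldots]\otimes_\Fset\mathcal P_d(\Fset).
\]
Here $\mathcal P_d(\Fset)$ consists of the polynomials with coefficients in
$\Fset$, and the finitely many numbers $c_\nu\in\Cset$ are linearly independent
over $\Fset(\kappa)$. The Laurent coefficients of $\tilde P_\nu(x,k,Y(x;k))$ at
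$x_0$ lie in $\Fset[k,k^{-1}]$. By the independence of the $c_\nu$ they vanish
at $k=\kappa$. Since $\kappa$ is transcendental over $\Fset$, they vanish
identically. Thus $\tilde P_\nu\in\mathcal R_d$, and the $P_j$ span $I_d$ at
$k=\kappa$.
\end{proof}

The next lemma takes the place of the local analysis at $x=\pm\infty$.

\begin{lem}
\label{lem:end}
Let $V$ be a rational representation and let $p\in\M[k]\otimes V$ have
property~{\rm(i)} of Lemma~$\ref{lem:spread}$. Then there are weights
$\nu_\pm$ and nonzero polynomials $w_\pm\in V_{\nu_\pm}[k]$ such that
\begin{equation}
[p(x;k)]=\rho(\Psi_\pm(x;k))[w_\pm(k)]
\label{eqn:end}
\end{equation}
for all but finitely many $k\in\Rset$, at all $x$ where the left side is
defined.
\end{lem}

\begin{proof}
We treat the upper sign. For real $k\neq0$ the line
$[u(k)]=\rho(\Psi_+(x;k))^{-1}[p(x;k)]$ does not depend on $x$. Choose
$x_j\to+\infty$ such that the polynomials $p(x_j;\,\cdot\,)$ are defined and
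nonzero. They lie in a fixed finite-dimensional space. After normalizing them
and passing to a subsequence, we may assume that they converge to a polynomial
$w\neq0$. Since $\Psi_+(x_j;k)e^{-ikJx_j}\to\id_n$, we obtain
\begin{equation}
\rho(e^{ikJx_j})[u(k)]\to[w(k)]
\label{eqn:lim}
\end{equation}
for every real $k\neq0$ with $w(k)\neq0$.

Suppose that $w$ has nonzero components of two weights $\mu\neq\nu$. Take one
nonzero coordinate of each component, and consider their ratio in
\eqref{eqn:lim}. We find that $e^{ik(\mu-\nu)x_j}$ converges for all but
finitely many real $k$. The limit has modulus one. By dominated convergence its
integral over every bounded interval is zero, which is impossible. Hence $w$
takes values in a single weight space.

Give $V$ a Hermitian product for which the weight spaces are orthogonal. Then
$\rho(e^{ikJx_j})$ is an isometry of the projective space and fixes $[w(k)]$. So
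\eqref{eqn:lim} forces $[u(k)]=[w(k)]$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:lower}$]
Fix $d$ and apply Lemma~\ref{lem:end} to $p_d$. By \eqref{eqn:end},
$\rho(S(k))[w_-(k)]=[w_+(k)]$ for all but finitely many real $k$. Both lines are
fixed by $e^{tJ}$. So $[w_-(k)]$ is fixed by $e^{tJ}$ and by $e^{tJ_S(k)}$, and
the minimality of $H$ gives $H\subset\Stab[w_-]$.

Choose a real $x_d\in\Gamma$ at which $p_d(x_d;\,\cdot\,)$ is a nonzero
polynomial. By \eqref{eqn:end}, the lines $[p_d(x_d;k)]$ and $[w_-(k)]$ lie in
one orbit for infinitely many $k$. By (F3) there is a finite set $\Sigma_d$
outside which $\Stab[p_d(x_d;k)]$ contains a conjugate of $H_k$.

Now let $k$ lie outside the countable set $\Sigma\cup\bigcup_d\Sigma_d$. By
Lemmas~\ref{lem:rel} and \ref{lem:spread}(ii), the group $\Stab[p_d(x_d;k)]$ is
conjugate to a subgroup of $G_k(\Kset)$ when $d$ is large. This proves the
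theorem.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:point}$]
Apply Lemma~\ref{lem:rel} with $\Xi=\Psi_-(\,\cdot\,;k)$ and large $d$. The
ratio of any two nonzero coordinates of $p$ has limits in
$\Cset\cup\{\infty\}$. Dividing by a coordinate of largest growth, we see that
$[p(x)]$ converges as $x\to-\infty$ and as $x\to+\infty$. Hence
$\rho(e^{ikJx})[u]$ converges as $x\to-\infty$, and
$\rho(e^{ikJx}S(k))[u]$ converges as $x\to+\infty$. The function
$e^{ik(\mu-\nu)x}$ has no limit when $\mu\neq\nu$. So each of $u$ and
$\rho(S(k))u$ lies in a single weight space. Therefore $e^{tJ}$ and
$e^{tJ_S(k)}$ belong to $\Stab[u]\subset G_k(\Kset)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:equal} and \ref{thm:int}}

We return to \eqref{eqn:ZS} and take $\Gamma=\Rset$ and $x_0=0$.

\subsection{Invariant lines}

We show that a line invariant under the scattering data produces a solution
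that is polynomial in $k$ up to an exponential factor.

\begin{lem}
\label{lem:wt}
Let $w\in V[k]$ have no zeros. Suppose that $w(k)$ is an eigenvector of
$\d\rho(J)$ and of $\d\rho(J_S(k))$ for all but finitely many real $k$. Then
there is a weight $\mu$ such that
\begin{equation}
w(k)\in V_\mu,\quad\rho(S(k))w(k)\in V_\mu\quad\text{for all $k\in\Rset$}.
\label{eqn:wt}
\end{equation}
\end{lem}

\begin{proof}
The lines $[w(k)]$ and $\rho(S(k))[w(k)]$ depend continuously on $k\in\Rset$ and
lie in the disjoint union of the projectivized weight spaces. So each stays in
one of them. By Proposition~\ref{prop:m}(i) they have the same limit as
$k\to\infty$.
\end{proof}

\begin{prop}
\label{prop:poly}
Suppose that {\rm(R)} holds, and that $w\in V[k]$ has no zeros and satisfies
\eqref{eqn:wt}. Then there is a polynomial $y(x;k)=\sum_{l=0}^dy_l(x)k^l$ with
the following properties:
\begin{enumerate}
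\item[(i)]
$y=c(k)e^{-ik\mu x}\rho(\Psi_-(x;k))w(k)$ for all but finitely many real $k$,
where $c\in\Cset(k)$ is nonzero.
\item[(ii)]
For all $x\in\Rset$ and $k\in\Cset$ we have $y(x;k)\neq0$ and
\begin{equation}
y_x=\bigl(ik(\d\rho(J)-\mu)+\d\rho(Q)\bigr)y.
\label{eqn:y}
\end{equation}
\item[(iii)]
The entries of the $y_l$ lie in a base field obtained from
$\Cset\langle Q\rangle$ by finitely many integral extensions.
\end{enumerate}
\end{prop}

\begin{proof}
By (R) and Proposition~\ref{prop:m}(ii), the set $Z$ of all zeros of the
$\Delta_j^\pm$ in their closed half-planes is finite. Let
$k\in\Rset\setminus Z$. The form of $N^+$ shows that
\[
\rho(N^+)^{-1}w\in w+\bigoplus_{\nu<\mu}V_\nu.
\]
The form of $SN^+$, together with \eqref{eqn:wt}, shows that
\[
\rho(N^+)^{-1}w=\rho(SN^+)^{-1}\rho(S)w\in\bigoplus_{\nu\ge\mu}V_\nu.
\]
Hence $\rho(N^+)w=w$, and in the same way $\rho(N^-)w=w$. By \eqref{eqn:m},
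\begin{equation}
z(x;k):=e^{-ik\mu x}\rho(\Psi_-)w=\rho(m^+)w=\rho(m^-)w.
\label{eqn:z}
\end{equation}

We have $\det m^\pm=1$, so the entries of $\rho(m^\pm)$ are polynomials in those
of $m^\pm$. By \eqref{eqn:z} and Morera's theorem, $z(x;\,\cdot\,)$ extends
holomorphically to $\Cset\setminus Z$. By (R) and Proposition~\ref{prop:m}, it
has at most poles at $Z\cup\{\infty\}$, of orders bounded independently of $x$.
So for a suitable polynomial $c(k)$, the function $y=cz$ is a polynomial in $k$
of degree bounded independently of $x$.

For real $k\notin Z$ the function $y$ is holomorphic in $x$ near $\Rset$ and
satisfies \eqref{eqn:y}. By interpolation its coefficients are holomorphic, and
\eqref{eqn:y} holds for all $k$. If $y(x;\kappa)=0$ for one $x$, then this holds
for all $x$, and we divide by $k-\kappa$. After finitely many divisions we have
(i) and (ii).

Let $\Pi$ be the projection onto $V_\mu$ along the other weight spaces. Since
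$Q$ is a sum of eigenvectors of $\ad J$ with nonzero eigenvalues,
$\Pi\,\d\rho(Q)\Pi=0$. Comparing the powers of $k$ in \eqref{eqn:y}, with
$y_{d+1}=0$, we obtain
\begin{align*}
i(\d\rho(J)-\mu)y_l&=(y_{l+1})_x-\d\rho(Q)y_{l+1},\\
(\Pi y_l)_x&=\Pi\,\d\rho(Q)(\id-\Pi)y_l
\end{align*}
for $l=d,\ldots,0$. The first equation expresses $(\id-\Pi)y_l$ through
$y_{l+1}$. The second then gives $\Pi y_l$ by integration. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:equal}$]
Write $H=\Stab[w]$ as in (F1). By Lemma~\ref{lem:wt},
Proposition~\ref{prop:poly} applies to $w$. Let $\Kset_1$ be the field it
provides and let $\Kset\supset\Kset_1$. By \eqref{eqn:y} we have
$\rho(Y(x;k))[y(0;k)]=[y(x;k)]$, and this line is defined over $\Kset$. Hence
$G_k(\Kset)\subset\Stab[y(0;k)]$ for every $k\in\Cset$.

By Proposition~\ref{prop:poly}(i) and (F3), the group $\Stab[y(0;k)]$ is
conjugate to $H_k$ for all but finitely many $k$. Theorem~\ref{thm:lower} gives
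the opposite inclusion. An algebraic group cannot properly contain a conjugate
of itself, since the two have the same dimension and the same number of
components. So the theorem follows.
\end{proof}

\subsection{Integrability}

\begin{proof}[Proof of Theorem~$\ref{thm:int}$]
Clearly (ii) implies (i).

Assume (i). By Theorem~\ref{thm:lower} and (F2), infinitely many
specializations of $\hh$ are solvable, so $\hh$ is solvable. By the theorems of
Lie and Engel, the common kernel of $[\hh,\hh]$ in $\Cset(k)^n$ is nonzero. It is
stable under $\hh$, which acts on it commutatively. Since $J\in\hh$, each
eigenspace of $J$ in this kernel is stable under $\hh$. Repeating the argument
on the quotient, we obtain an $\hh$-stable filtration of $\Cset(k)^n$ such that
$J$ acts as a scalar on each successive quotient.

The flag variety is complete, so the filtration specializes at every
$k\in\Cset\cup\{\infty\}$. By continuity it is stable under $J_S(k)$ for every
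real $k$. On each quotient $J_S(k)$ is diagonalizable. Its characteristic
polynomial there is continuous in $k$ and has its roots among the $\mu_j$, so
it is constant. Since $J_S(k)\to J$ as $k\to\infty$, the matrices $J_S(k)$ and
$J$ act on the quotient as the same scalar. Therefore any refinement of the
filtration to a complete flag over $\Cset(k)$ is stable under both. This is
(iii).

Assume (iii). Let $W_l(k)$ be the span of the first $l$ columns of $R(k)$, and
let $w_l\in(\Lambda^l\Cset^n)[k]$ be a polynomial without zeros representing it.
By Lemma~\ref{lem:wt}, each $w_l$ satisfies \eqref{eqn:wt}. Thus $J$ and
$J_S(k)$ have the same trace on each $W_l(k)$, so their triangular forms have
the same diagonal.

We next verify (R). Let $E$ be the projection onto the first $n_j$ coordinates
and put $E_S=S^{-1}ES$. These matrices are the values of one polynomial at $J$
and at $J_S$. So they too are triangular with the same diagonal, which consists
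of zeros and ones. It follows that the matrix
\[
E_SE+(\id_n-E_S)(\id_n-E)=S^{-1}\bigl(ESE+(\id_n-E)S(\id_n-E)\bigr)
\]
is unipotent. Taking determinants, we obtain
\begin{equation}
\Delta_j^+(k)\Delta_j^-(k)=1\quad\text{for all $k\in\Rset$}.
\label{eqn:nozero}
\end{equation}
So there are no spectral singularities, and (R) holds.

Apply Proposition~\ref{prop:poly} to each $w_l$, and call the resulting
polynomial $y^{(l)}$. Let $\Kset'$ be a tower of integral extensions of $\Kset$
containing the entries of all their coefficients. For all but finitely many
real $k$, the $y^{(l)}(x;k)$ represent the complete flag
$\Psi_-(x;k)W_l(k)$. Decomposability and incidence are expressed by polynomial
identities, and the $y^{(l)}$ never vanish. So they represent a complete flag
for every $k\in\Cset$. By \eqref{eqn:y} this flag is transported by $Y(x;k)$, and
it is defined over $\Kset'$. Hence $G_k(\Kset')$ is triangularizable. The
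solutions then lie in a Liouvillian extension of $\Kset'$, and so of $\Kset$.
This is (ii).
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:red}$]
In (i) and (ii) the stated conditions obviously imply condition~(iii) of
Theorem~\ref{thm:int}. For the converses we use the flag $W_l(k)$ of the
preceding proof, on whose quotients $J$ and $J_S(k)$ have the same eigenvalues.

(i) The $J$-stable subspaces are coordinate subspaces, so $W_l$ does not depend
on $k$. The space $S(k)W_l$ is $J$-stable, and $J$ has the same eigenvalues on
it as on $W_l$. Hence $S(k)W_l=W_l$.

(ii) For real $k$ the matrix $\Psi_\pm^\ast B\Psi_\pm$ is constant in $x$, hence
equal to $B$. So $S^\ast BS=B$, and $J$ and $J_S$ are self-adjoint for the
Hermitian form $B$. This form is definite on each eigenspace of $J$, and hence
nondegenerate on every $J$-stable subspace. The lines $W_l\cap W_{l-1}^\perp$
therefore span $\Cset^n$ and are stable under $J$ and $J_S$. The eigenvalues
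agree, so $J_S=J$.

(iii) Condition (R) holds by \eqref{eqn:nozero}, and
Proposition~\ref{prop:poly} applies to each $e_l$. So for some monic scalar
polynomial $c(k)$, the matrix $y=c(k)\Psi_-e^{-ikJx}$ is a polynomial in $k$. By
Proposition~\ref{prop:m}(i) it has the form
$k^d\id_n+y_{d-1}(x)k^{d-1}+\cdots$, and the differential equation gives
$Q=i[y_{d-1},J]$.

Fix $x$. The matrix $y(x;k)e^{ikJx}y(0;k)^{-1}=Y(x;k)$ and its inverse are
entire in $k$. Suppose that $\tilde y(k)$ is a monic matrix polynomial of degree
$d$ such that $\tilde y(k)e^{ikJx}y(0;k)^{-1}$ is entire. Then
$\tilde y(k)y(x;k)^{-1}$ is entire and tends to $\id_n$, so
$\tilde y=y(x;\,\cdot\,)$. Thus the coefficients of $y$ are the unique solution
of the linear system expressing the absence of poles at the zeros $\kappa$ of
$\det y(0;\,\cdot\,)$. The entries of this system are polynomials in $x$ and the
$e^{i\kappa\mu_jx}$. Cramer's rule completes the proof.
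\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:2}$]
The algebra $\hh\subset\sll_2$ contains $J$, so it is spanned by $J$ and those
off-diagonal matrix units that it contains. By \eqref{eqn:JS} and
Lemma~\ref{lem:a}, it contains the lower one if $b\not\equiv0$ and the upper one
if $\bar b\not\equiv0$. By Theorem~\ref{thm:lower}, $G_k(\Kset)$ contains a
conjugate of the stated group for all but countably many $k$. This holds for any
$\Gamma$ and proves (iii).

Let $\Gamma=\Rset$ and $b\equiv0$. Then $a\bar a=1$, so (R) holds and
Proposition~\ref{prop:poly} applies to $w=e_1$. Let $f$ be the ratio of the
second component of $y$ to the first. The leading coefficient of $y$ is a
multiple of $e_1$, so $f=\sum_{l\ge1}f_lk^{-l}$ at $k=\infty$. The Riccati
equation $f_x=r+2ikf-qf^2$ shows recursively that all $f_l$ lie in
$\Cset\langle Q\rangle$. A rational function whose expansion has coefficients in
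a subfield is defined over that subfield. So $f\in\Cset\langle Q\rangle(k)$, and
$G_k(\Kset)$ has an invariant line for all but finitely many $k$.

The case $\bar b\equiv0$ is symmetric. If both coefficients vanish, the two
lines are distinct for all but finitely many $k$. This gives the opposite
inclusions in (i) and (ii).
\end{proof}

\appendix
\section{The Schr\"odinger Equation}

Here we prove Theorem~\ref{thm:S}. For $k\neq0$ put
\[
\begin{pmatrix}w\\w_x\end{pmatrix}=Tv,\quad
T=\begin{pmatrix}1&1\\-ik&ik\end{pmatrix}.
\]
Then \eqref{eqn:S} becomes a system of the form \eqref{eqn:A} with
$J=\diag(-1,1)$, $Q=0$ and
\[
Q_1=\frac{q}{2i}\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\quad
S(k)=\begin{pmatrix}a(k)&b(-k)\\b(k)&a(-k)\end{pmatrix}.
\]
The function $f=e^{ikx}\phi$ satisfies
\[
f(x)=1+\int_{-\infty}^x\frac{1-e^{2ik(x-t)}}{2ik}\,qf\,\d t,\quad
a=1+\frac1{2ik}\int_\Gamma qf\,\d t.
\]
As in Lemma~\ref{lem:a}, it follows that $a$ vanishes on no interval. If
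$b\not\equiv0$, then $\hh=\sll_2$ by \eqref{eqn:JS}, and
Theorem~\ref{thm:lower} gives part~(i).

From now on let $\Gamma=\Rset$ and $b\equiv0$. We recall the following standard
consequences of the integral equation and its analogue for $\psi$ (see
\cite{DT79}). The Jost solutions and their $x$-derivatives are holomorphic in
$k\in\Cset_+$ and continuous on $(\Cset_+\cup\Rset)\setminus\{0\}$. If
$xq\in L^1(\Rset)$, they are continuous at $k=0$ too, and are nonzero solutions
there. As $|k|\to\infty$, the functions $e^{ikx}\phi$ and $e^{-ikx}\psi$ tend to
$1$ and their $x$-derivatives stay bounded.

Since $b\equiv0$, the solutions $\psi(x;k)$ and $\phi(x;-k)$ are proportional for
real $k\neq0$. Hence
\[
M(k)=\begin{cases}\psi_x(0;k)/\psi(0;k),&\Im k\ge0,\\
\phi_x(0;-k)/\phi(0;-k),&\Im k\le0,\end{cases}
\]
is meromorphic in $\Cset\setminus\{0\}$, with $M(k)=ik+O(1)$ at infinity.

\begin{lem}
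\label{lem:M}
If $M$ is rational, then \eqref{eqn:S} is integrable for every $k\in\Cset$.
\end{lem}

\begin{proof}
Write $M=p_2/p_1$ with coprime polynomials, and let $w$ be the solution with
$(w,w_x)=(p_1,p_2)$ at $x=0$. It is entire in $k$ and nonzero for every $k$. It
equals $p_1\psi(x;k)/\psi(0;k)$ in $\Cset_+$ and $p_1\phi(x;-k)/\phi(0;-k)$ in
$\Cset_-$. So $e^{-ikx}w$ is a polynomial $\sum_ly_l(x)k^l$ of degree at most
$\deg p_1$. The equation gives $2i(y_{l-1})_x=-(y_l)_{xx}-qy_l$, so the $y_l$ are
obtained by successive integrations. A second solution is $w\int w^{-2}\d x$.
\end{proof}

If $xq\in L^1(\Rset)$, then $M$ has a limit in $\Cset\cup\{\infty\}$ at $k=0$, so
it is rational. This proves part~(ii).

Let $q$ be real. The poles of $M$ in $\Cset_+$ and $\Cset_-$ correspond to the
negative eigenvalues $k^2$ of the Dirichlet problems on the right and left
half-lines. Imposing a Dirichlet condition at $x=0$ changes the resolvent by
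rank one. So $M$ has finitely many poles if and only if $-\d^2/\d x^2-q$ has
finitely many negative eigenvalues.

Suppose that this is the case. Green's formula on the two half-lines shows that
$\Im M(k)$ has the sign of $\Re k$. Thus $M(-iz)$ is a Herglotz function of $z$
which is holomorphic and real on $\Rset$ outside a finite set. Its representing
measure has finite support, so $M$ is rational, and Lemma~\ref{lem:M} applies.

Conversely, suppose that \eqref{eqn:S} is integrable for uncountably many $k$.
By the proof of Theorem~\ref{thm:lower}, there is a $d$ such that
$\Stab[p_d(x_d;k)]$ has a solvable Lie algebra for infinitely many $k$.
Translating $x$, we may assume that $x_d=0$. The Lie algebra
\[
\ga=\{X\in\sll_2(\Cset(k))\mid
p_d(0;k)\wedge\d\rho(X)p_d(0;k)=0\}
\]
is then solvable. By Lemma~\ref{lem:end}, its specialization contains
$\Psi_-(0;k)J\Psi_-(0;k)^{-1}$ for all but finitely many real $k$. So $\ga$ has
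dimension one or two. Let $X$ span $\ga$ in the first case and $[\ga,\ga]$ in the
second. In either case, one of the columns of $\Psi_-(0;k)$ is an eigenvector of
$X(k)$ for all but finitely many real $k$.

These columns are proportional to $T^{-1}(1,M(-k))^{\mathrm T}$ and
$T^{-1}(1,M(k))^{\mathrm T}$. Since $X$ is not scalar, there is a nonzero
polynomial $F$ in two variables such that $F(k,M(k))F(k,M(-k))=0$ on an interval.
One of the two factors vanishes identically in $\Cset\setminus\{0\}$. So $M$ is
algebraic and single-valued, hence rational, and there are finitely many
negative eigenvalues. This completes the proof of part~(iii).

\end{document}
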